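\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\oal}{\overline\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimvn}{\dim_{\mathrm{vN}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[$l^2$-invariants of lamplighter groups]{The Novikov-Shubin invariants of lamplighter groups, and new $l^2$-Betti numbers}
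\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Novikov-Shubin invariants of the elements of the integral group ring of $\ZZ_p\wr\ZZ$: they are exactly the lower limits of computable sequences of non-negative rational numbers. We prove that whenever the invariant is $0$, the spectral measure of $(0,\la]$ is comparable to $|\log\la|^{-2}$. This leads to a list of all the possible pairs of a lower and an upper invariant. Finally we show that the $l^2$-Betti numbers arising from $\ZZ_p\wr\ZZ$ include the non-negative part of a real closed field which is closed under the exponential and the logarithm.
\end{abstract}

\maketitle

Let $G$ be a countable group and let $T$ be a matrix over $\C[G]$. We write $\mu_T$ for the spectral measure of $|T|=(T^*T)^{1/2}$. Its atom at $0$ is the von Neumann dimension of $\ker T$, and its behaviour next to $0$ is recorded by the function $F_T(\la):=\mu_T((0,\la])$. The \textit{Novikov-Shubin invariant} of $T$ and its upper version are
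$$
\al(T):=\liminf_{\la\to0^+}\frac{\log F_T(\la)}{\log\la},\qquad
\oal(T):=\limsup_{\la\to0^+}\frac{\log F_T(\la)}{\log\la}.
$$
Both lie in $[0,\infty]$, with the convention $\log 0=-\infty$.

Lott and L\"uck \cite{LL} conjectured that $\al(T)$ is positive and rational (or infinite) when $T$ has integer coefficients. Both parts of the conjecture fail for lamplighter groups. Grabowski \cite{Gra16} realized the numbers $1/(2\log_2b)$, for rational $b>1$, in $\Z[\ZZ_2\wr\ZZ]$. Kotowski and Vir\'ag \cite{KV}, building on work of Grabowski and Vir\'ag, found lamplighter operators with $F_T(\la)\sim C|\log\la|^{-2}$, and hence $\al(T)=0$. These examples leave the following open. From now on $p\ge2$ is an integer and $\Ga:=\ZZ_p\wr\ZZ$.

\begin{problem}\label{prob}
Which values does $\al$ take on $\Z[\Ga]$? How can $F_T$ behave when $\al(T)=0$?
\end{problem}

We answer both questions. A sequence of rational numbers is \textit{computable} if some Turing machine prints its terms.

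\begin{theorem}\label{thm-values}
For $\al\in[0,\infty]$ the following are equivalent.
\begin{enumerate}
\item $\al=\al(T)$ for a positive element $T\in\Z[\Ga]$.
\item $\al=\al(T)$ for a matrix $T$ over $\Z[G]$, where $G$ is some finitely generated group with solvable word problem.
\item $\al$ is the lower limit of a computable sequence of rational numbers.
\end{enumerate}
\end{theorem}

The numbers in (3) form the class $\Sigma_2$ of Zheng and Weihrauch \cite{ZW}. It contains all the computable numbers and many non-computable ones. By (2), no group with solvable word problem gives more values than $\Ga$.

Our second result says that positivity can fail over $\Ga$ in only one way.

\begin{theorem}\label{thm-dichotomy}
Let $T$ be a matrix over $\overline\Q[\Ga]$. Then either $\al(T)>0$, or there are $c,C>0$ such that for all small $\la$
$$
\frac{c}{|\log\la|^2}\le F_T(\la)\le\frac{C}{|\log\la|^2}.
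$$
\end{theorem}

In particular the upper estimate holds for every $T$, and the examples of \cite{KV} are extremal. The general bound for residually finite groups is $C/|\log\la|$ \cite{Luc}, and by \cite{Gra15} the exponent $1$ cannot be improved for arbitrary groups. The coefficients have to be algebraic: Wang, Wang and Yang \cite{WWY} found an injective element of $\C[\ZZ_2\wr\ZZ]$ with vanishing Fuglede-Kadison determinant, and such an element violates the upper estimate.

Taken together, the two proofs describe the joint range of $\al$ and $\oal$.

\begin{theorem}\label{thm-pairs}
A pair $(\al,\oal)$ is equal to $(\al(T),\oal(T))$ for a matrix $T$ over $\Z[\Ga]$ if and only if either $\al=\oal=0$, or $\al>0$ and some computable sequence of rational numbers has lower limit $\al$ and upper limit $\oal$. Every such pair comes from a positive element of $\Z[\Ga]$.
\end{theorem}

We do not determine the constants in Theorem \ref{thm-dichotomy}.

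\begin{problem}
Does $F_T(\la)|\log\la|^2$ converge as $\la\to0^+$ for every matrix $T$ over $\Z[\Ga]$?
\end{problem}

\vspace{5pt}
Our last result concerns the set $\cC(\Ga)$ of \textit{$l^2$-Betti numbers arising from $\Ga$}, i.e.~of the numbers $\dimvn\ker T$ for matrices $T$ over $\Z[\Ga]$. Irrational $l^2$-Betti numbers were first found by Austin \cite{Aus}, and in \cite{Gra16} a transcendental lacunary series was shown to lie in $\cC(\Ga)$. Ara and Claramunt \cite{AC} obtained a family of such series for $p=2$. They also showed that $\frac14\sqrt{2/7}$ is a difference of two elements of $\cC(\ZZ_2\wr\ZZ)$.

\begin{theorem}\label{thm-betti}
There is a real closed field $\F\subset\R$ such that $\F(i)$ is closed under the exponential function and all the branches of the logarithm, $\F$ contains all the real periods, and $\F\cap[0,\infty)\subset\cC(\ZZ_p\wr\ZZ)$ for every $p\ge2$.
\end{theorem}

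For example $e$, $e^\pi$, $2^{\sqrt2}$, $\sin1$ and $e^{\zeta(3)}$ belong to $\cC(\Ga)$. Theorem \ref{thm-betti} is only an inclusion; we do not claim that it exhausts $\cC(\Ga)$.

\vspace{5pt}
The article is organized as follows. Section \ref{sec-tool} sets up the tools for operators which split into finite blocks, and in Section \ref{sec-values} we use them to realize the positive values of $\al$. The idea of running a machine inside a group ring is due to Grabowski \cite{Gra14}, and blocks with a single exponentially small eigenvalue were used in \cite{Gra15,Gra16}. Section \ref{sec-tool2} contains the tools for general operators. Theorems \ref{thm-values}, \ref{thm-dichotomy} and \ref{thm-pairs} are proved in Section \ref{sec-dichotomy}, and Theorem \ref{thm-betti} in Section \ref{sec-betti}. Two linear algebra arguments are given in the appendix.

\vspace{5pt}\textbf{Notation.} The group $\Ga$ is generated by the shift $t$ and by a generator $a$ of the lamp at $0$. We put $\zeta:=e^{2\pi i/p}$. The letters $c$ and $C$ denote positive constants which may change from line to line. For matrices $A_e$ and a word $w=e_1\ldots e_n$ we put $|w|:=n$ and $A_w:=A_{e_n}\cdots A_{e_1}$.

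\section{Computational tools in the case of finite blocks}\label{sec-tool}

Let $\omega_j$, $j\in\Z$, be independent uniform elements of $\ZZ_p$. Let $\Ga$ act on $l^2(\Z)$ by $(tx)_j=x_{j-1}$ and $(ax)_j=\zeta^{\omega_j}x_j$. This identifies $\C[\Ga]$ with the algebra of stationary random band matrices whose entries depend on finitely many $\omega_j$. By Pontryagin duality the trace becomes the expected diagonal entry at $0$ (see \cite[Section 1]{Gra16}). The indicator function of $\{\omega_0=0\}$ is $\frac1p\sum_ka^k$. Hence a band matrix lies in $\Q[\Ga]$ if its entries are rational and depend only on which $\omega_j$ vanish.

Suppose that $T^*T$ is almost surely a direct sum of finite matrices supported on disjoint intervals. Let $\nu_w$ be the counting measure on the eigenvalues of $|T|$ in a block of type $w$. Stationarity gives
\begin{equation}\label{eq-blocks}
\mu_T=\sum_w\mathbb P(\text{a block of type $w$ begins at }0)\cdot\nu_w.
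\end{equation}

A \textit{program} consists of a finite directed graph with an initial and a terminal vertex, and of finitely many rational \textit{registers} $x=(x_1,x_2,\ldots)$. Every edge carries a polynomial with integer coefficients, its \textit{guard}, and a rational affine map, its \textit{update}. We follow a path starting with $x=0$. On each edge we first evaluate the guard at $x$ and then apply the update. A path from the initial to the terminal vertex is \textit{valid} if all the guards evaluate to $0$. In a \textit{counter program} each update acts on each register either by adding an integer or by setting it to an integer.

The next lemma uses the familiar linearization by monomials (cf.~\cite{MS}).

\begin{lemma}\label{lem-defect}
Let $\Sigma$ be the set of edges of a program. There are rational matrices $B_e$, $e\in\Sigma$, a column $v$ and a row $r$ such that for all words $w$ over $\Sigma$ we have $B_wv\neq0$, and $\delta(w):=rB_wv$ vanishes if and only if $w$ is a valid path. For a counter program $\delta(w)$ is a non-negative integer and $\|B_w\|\le(2|w|)^C$ for all non-empty $w$.
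\end{lemma}
\begin{proof}
Number the vertices so that the initial one is $0$. Add a register $y$, which every edge sets to the number of its target. Read $w$ letter by letter, and add up the squares of the guards and the squares of the differences between $y$ and the source of the edge. At the end add the square of the difference between $y$ and the terminal vertex. The result is $\delta(w)$.

Consider the vector made of the partial sum and of all the monomials in the registers up to a sufficiently large fixed degree, including the monomial $1$. Each letter changes this vector linearly, which defines $B_e$. In a counter program a composition of $n$ updates shifts or sets each register by $O(n)$, so the entries of $B_w$ are polynomially bounded.
\end{proof}

\section{Realizing the positive Novikov-Shubin invariants}\label{sec-ns}\label{sec-values}

We first turn products of matrices into eigenvalues.

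\begin{lemma}\label{lem-element}
For every finite set $\Sigma$ and every $D$ there is a rational $\vartheta\in(0,1/|\Sigma|)$ with the following property. Let $A_e$, $e\in\Sigma$, be rational $D\times D$ matrices with $\|A_w\|\le(2|w|)^C$, and let $f(w):=rA_wv$ for a rational row $r$ and column $v$. Then there is a positive $T\in\Q[\Ga]$ such that on $(0,\infty)$
$$
\mu_T=(1-|\Sigma|\vartheta)^2\sum_{|w|\ge1}\vartheta^{|w|}\nu_w.
$$
Here $\nu_w$ is the counting measure on $D|w|+1$ numbers which agree with $f(w)^2,1,\ldots,1$ up to factors between $(2|w|)^{-C'}$ and $(2|w|)^{C'}$.
\end{lemma}
\begin{proof}
Write $*$ for a non-zero lamp and let $m\ge\max(|\Sigma|,D)$. Encode the letters of $\Sigma$ by the patterns $0^{m+1}*^k\,0\,*^{m+1-k}$, $1\le k\le|\Sigma|$. These have the same probability $\vartheta$, and two different occurrences of them cannot overlap. A maximal run of adjacent patterns spells a word $w=e_1\ldots e_n$. The probability that such a run begins at $0$ is $(1-|\Sigma|\vartheta)^2\vartheta^n$.

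Let $x_k\in\C^D$ be the coordinates of a vector of $l^2(\Z)$ at the first $D$ sites of the $k$-th pattern of the run. Let $s$ be its coordinate at the next site of the first pattern, and put $x_0:=sv$. Let $T$ be the operator whose quadratic form is the sum over all the runs of
$$
Q_w=|rx_n|^2+\sum_{k=1}^n\|y_k\|^2,\qquad y_k:=x_k-A_{e_k}x_{k-1}.
$$
The entries of $T$ are rational and are determined by the positions of the nearby zeros, so $T\in\Q[\Ga]$.

We have $rx_n=sf(w)+\sum_krA_{e_n}\cdots A_{e_{k+1}}y_k$. Therefore the map $(s,x)\mapsto(rx_n,y)$ factors as $L_1\cdot\operatorname{Diag}(f(w),1,\ldots,1)\cdot L_2$, where $L_2(s,x)=(s,y)$ and $L_1$ adds $\sum_krA_{e_n}\cdots A_{e_{k+1}}y_k$ to the first coordinate. The norms of $L_1^{\pm1}$ and $L_2^{\pm1}$ are polynomially bounded in $n$. This gives the claim about the eigenvalues of $Q_w$, and we conclude by \eqref{eq-blocks}.
\end{proof}

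\begin{proposition}\label{prop-realize}
Let $(\al_j)$ be a computable sequence of rational numbers with $\liminf\al_j>0$. There is a positive $T\in\Z[\Ga]$ with $\al(T)=\liminf\al_j$ and $\oal(T)=\limsup\al_j$.
\end{proposition}
\begin{proof}
After changing finitely many terms we may fix a positive integer $b$ such that $\al_j\ge\frac1{2b}$ for all $j$.

\textit{Step 1: slowing down.} Fix a Turing machine which prints the $\al_j$ as binary fractions, at most one per step. For $s\ge2$ let $\gamma(s)$ be the last term printed within $\lfloor\log_2\log_2s\rfloor$ steps, or $\frac1{2b}$ if there is none. Then $\frac1{2b}\le\gamma(s)\le\log_2s$. The function $\gamma$ is constant on each interval $[s,s^2)$ with $s=2^{2^k}$. Its values on these intervals run through the $\al_j$ in order, with finitely many repetitions of each term.

The non-negative integer $h(s):=\lfloor s(2b\gamma(s)-1)\rfloor$ is computable in space $O(\log s)$. Storing the two halves of the tape as integers, as in \cite{Min}, we get a deterministic counter machine which computes $h(s)$ in time polynomial in $s$.

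\textit{Step 2: the program.} Our counter program starts with a loop which chooses $s\ge2$ in unary, and then it runs the counter machine, keeping a copy of $s$. A test of a counter $x$ is implemented by two branches. The first has the guard $x$. The second sets an auxiliary register $y$ to $0$, increases it in a loop, and leaves through the guard $x-y-1$. For a given $s$ there is exactly one way through this part which satisfies the guards, and it has length $O(s^K)$ for some $K$.

Next come two consecutive loops, which count their iterations in registers $n_1$ and $n_2$. The last guards check that $n_1=s^{K+2}$ and $n_2=s^{K+1}h(s)$. Thus there is exactly one valid path $w_s$ for each $s\ge2$, and
$$
|w_s|=2b\gamma(s)s^{K+2}(1+o(1)).
$$

\textit{Step 3: the spectral measure.} Take $B_e$ from Lemma \ref{lem-defect}, let $D$ be their size plus one, and take $\vartheta$ from Lemma \ref{lem-element}. Put $A_e:=B_e\oplus(\beta_e)$, where $\beta_e=\vartheta^b$ for the loop which increases $n_1$, and $\beta_e=1$ for all the other edges. Apply Lemma \ref{lem-element} to
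$$
f(w)=\delta(w)+\beta_{e_1}\cdots\beta_{e_n}.
$$
If $w$ is not a valid path then $f(w)\ge1$, whereas $f(w_s)=\vartheta^{bs^{K+2}}$. Let $m_s:=2bs^{K+2}\log(1/\vartheta)$ and let $\la_s$ be the least eigenvalue in the block of $w_s$. Then
$$
-\log\la_s=m_s+O(\log s),\qquad-\log\vartheta^{|w_s|}=\gamma(s)m_s(1+o(1)).
$$
Every other eigenvalue in the block of a word $w$ is at least $(2|w|)^{-C}$. Since $|\Sigma|\vartheta<1$, those eigenvalues contribute $O(\exp(-\la^{-c}))$ to $F_T(\la)$.

The sequence $\la_s$ is eventually decreasing. For large $s$ and $\la_s\le\la<\la_{s-1}$ we have $-\log\la=m_s(1+o(1))$ and
$$
F_T(\la)=(1-|\Sigma|\vartheta)^2\sum_{s'\ge s}\vartheta^{|w_{s'}|}+O(\exp(-\la^{-c})).
$$
The error is negligible because $|w_s|$ is polynomial in $s$. As $\sum_s\vartheta^{\eps|w_s|}<\infty$ for each $\eps>0$, the logarithm of the sum is asymptotic to the logarithm of its largest term. Hence
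$$
\frac{\log F_T(\la)}{\log\la}=(1+o(1))\,\widetilde\gamma(s),\qquad
\widetilde\gamma(s):=\min_{s'\ge s}\gamma(s')\Big(\frac{s'}s\Big)^{K+2}.
$$
Clearly $\inf_{s'\ge s}\gamma(s')\le\widetilde\gamma(s)\le\gamma(s)$. Moreover $\widetilde\gamma(s)=\gamma(s)$ for large $s$ of the form $2^{2^k}$: the function $\gamma$ is constant on $[s,s^2)$, and every $s'\ge s^2$ gives at least $s^2/(2b)>\gamma(s)$. So $\widetilde\gamma$ has the same lower and upper limits as $(\al_j)$. Finally, multiplying $T$ by a positive integer clears the denominators and changes neither invariant.
\end{proof}

The converse holds in greater generality. For similar arguments about $l^2$-Betti numbers see \cite{LU}.

\begin{proposition}\label{prop-computable}
Let $G$ be a finitely generated group with solvable word problem, and let $T$ be a matrix over $\Z[G]$ with $\al(T)>0$. Then some computable sequence of rational numbers has lower limit $\al(T)$ and upper limit $\oal(T)$.
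\end{proposition}
\begin{proof}
The traces of the powers of $T^*T$ are computable. By polynomial approximation, $\int\varphi\,d\mu_T$ can be computed to any precision from a continuous piecewise linear function $\varphi$ with rational data. For $m>n$ let $\varphi_{n,m}$ be equal to $1$ on $[2^{-m},2^{-n}]$, to $0$ outside $[2^{-m-1},2^{-n+1}]$, and linear on the two remaining intervals. Put $I_n:=\lim_m\int\varphi_{n,m}\,d\mu_T$, so that $F_T(2^{-n})\le I_n\le F_T(2^{-n+1})$.

Since $\al(T)>0$, the $m$-th integral is within $C2^{-cm}$ of $I_n$. Hence $I_n$ can be computed to any precision, uniformly in $n$. It remains to take a rational number within $\frac1n$ of $-\frac1n\log_2(I_n+2^{-n^2})$.
\end{proof}

\section{Computational tools in the general case}\label{sec-tool2}

We now need a wider class of stationary random operators. The underlying stationary process is arbitrary, and the fibre over $j\in\Z$ is a Hilbert space whose dimension is random and integrable. The trace is the expected trace of the diagonal block at $0$, and $F_S$ is defined by means of it. We allow unbounded operators affiliated with the resulting finite von Neumann algebras; they can be added and multiplied.

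Enlarging the probability space does not change $F_S$. If we cut $\Z$ along a stationary random set and treat each piece as a single site, then by Kac's formula $F_S$ is multiplied by the mean length of a piece.

Let $d_X(R)$ be the trace of the spectral projection of $|X|$ onto $[R,\infty)$. By \cite[Lemma 2.5]{FK},
\begin{equation}\label{eq-tails}
d_{X+Y}(R+R')\le d_X(R)+d_Y(R'),\qquad d_{XY}(RR')\le d_X(R)+d_Y(R').
\end{equation}
We say that $X$ is \textit{tame} if $d_X(R)=O(R^{-c})$ for some $c>0$. Sums and products of tame operators are tame. A block diagonal operator whose blocks have size $n$ and norm at most $\Lambda$ is tame if $\E(n\Lambda^c)<\infty$ for some $c>0$.

If $S^+$ is the Moore-Penrose inverse of $S$ then $F_S(\la)=d_{S^+}(1/\la)$. If $SXS=S$ then $S^+=(S^+S)X(SS^+)$, and so $d_{S^+}\le d_X$.

We write $S\approx S'$ if there are $k,c,C>0$ such that for small $\la$
$$
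F_S(\la^k)\le CF_{S'}(\la)+C\la^c\quad\text{and}\quad F_{S'}(\la^k)\le CF_S(\la)+C\la^c.
$$
We call $S$ \textit{regular} if $S^+$ is tame, i.e.~$\al(S)>0$, and \textit{critical} if $F_S(\la)\asymp|\log\la|^{-2}$. Both properties are invariant under $\approx$. A finite direct sum of operators, each of which is regular or critical, is again regular or critical. Adding a regular direct summand does not change the $\approx$-class.

Part (2) of the next lemma is a variant of the estimates for short exact sequences in \cite{LL}.

\begin{lemma}\label{lem-equiv}\mbox{}
\begin{enumerate}
\item If $U,U',V,V'$ are tame and $U'US=S=SVV'$, then $USV\approx S$.
\item If $S$ is block triangular, with tame entries and with injective square diagonal blocks $S_1,\ldots,S_m$, then $S\approx S_1\oplus\ldots\oplus S_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $S':=USV$. Then $S'(V'S^+U')S'=S'$ and $S(VS'^+U)S=S$, and we apply \eqref{eq-tails}.

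(2) The $S_k$ are invertible as affiliated operators. Their inverses are the diagonal blocks of $S^{-1}$, so $F_{S_k}\le F_S$. Every block of $S^{-1}$ is a sum of products of the $S_k^{-1}$ and of tame operators, so \eqref{eq-tails} gives the other estimate.
\end{proof}

A \textit{chain operator} has the form
$$
S(x,y)_j=M^-_jx_{j-1}+M^0_jy_j+M^+_jx_j,
$$
where $x_j\in\C^d$, and the \textit{cells} $M_j=(M_j^-,M_j^0,M_j^+)$ form a stationary sequence of finite matrices. The $y_j$ are the \textit{internal unknowns}. We require that the non-zero singular values of $M_j$ and of $M_j^0$ lie in $[\Lambda_j^{-1},\Lambda_j]$, where $\E(n_j\Lambda_j^c)<\infty$ for some $c>0$ and $n_j$ is the size of $M_j$. The \textit{relation} of a cell $M$ is the subspace
$$
R:=\{(x,x')\in\C^d\times\C^d\colon M(x,y,x')=0\text{ for some }y\}.
$$

\begin{lemma}\label{lem-elim}
Two chain operators whose cells have the same relations are $\approx$-equivalent.
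\end{lemma}

The proof is in the appendix.

For a stationary sequence of invertible matrices $g_j$ we write $1-gt$ for the operator $x\mapsto(x_j-g_jx_{j-1})_j$. A vector in its kernel is determined by one coordinate. A stationary projection of bounded rank has trace $0$, so $1-gt$ is injective.

\section{Operators with a vanishing Novikov-Shubin invariant}\label{sec-dichotomy}

We prove Theorem \ref{thm-dichotomy} for three successively more general classes of operators.

\subsection{Case 1: scalar weights}

This case is essentially due to Kotowski and Vir\'ag \cite{KV}, who find the exact asymptotics under different assumptions on the weights. Our argument follows their idea of counting oscillations.

\begin{lemma}\label{lem-scalar}
Let $(D_j)$ be a stationary ergodic martingale difference sequence with $\E(e^{c|D_j|}\mid\mathrm{past})\le C$. Let $\kappa\in\R$, $g_j:=e^{\kappa+D_j}$ and $S:=1-gt$. If $\kappa=0$ and $\sigma^2:=\E D_0^2>0$ then $S$ is critical. Otherwise $S$ is regular.
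\end{lemma}
\begin{proof}
Suppose $\kappa<0$. For small $s\in(0,1)$ we have $\E(g_j^s\mid\mathrm{past})\le e^{s\kappa+Cs^2}=:q<1$, and so $\operatorname{tr}|(gt)^n|^s\le q^n$. The function $X\mapsto\operatorname{tr}|X|^s$ is subadditive \cite[Theorem 4.9]{FK}. Hence $S^{-1}=\sum_{n\ge0}(gt)^n$ satisfies $\operatorname{tr}|S^{-1}|^s<\infty$, and it is tame. If $\kappa>0$ we argue in the same way with $S^{-1}=-\sum_{n\ge1}(gt)^{-n}$. If $\kappa=\sigma=0$ then $S=1-t$ and $F_S(\la)\asymp\la$.

Now let $\kappa=0$ and $\sigma>0$. Define $X_j$ by $X_j-X_{j-1}=D_j$. Let $m$ be a large even integer and $n:=m^2$.

For the upper bound, cut $\Z$ into windows of length $n$, with a uniform random offset. Inside each window make a further cut whenever $X$ first differs by more than $m$ from its value at the previous cut. The increments of $X$ between these stopping times are orthogonal, so the expected number of further cuts in a window is at most $\sigma^2n/m^2=\sigma^2$. Replace $g_j$ by $0$ at all the cuts. This changes $S$ by an operator whose support has trace at most $(1+\sigma^2)/m^2$. The inverse of the new operator has blocks of size at most $n$, with entries $0$ or $e^{X_j-X_k}\le e^{2m}$. Therefore $F_S(\la)\le(1+\sigma^2)/m^2$ for $\la<e^{-2m}/m^2$.

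For the lower bound, we use the invariance principle for stationary ergodic martingale differences \cite[Theorem 23.1]{Bil}. It shows that the event
$$
X_{n/2}-X_0\ge m,\qquad X_{n/2}-X_n\ge m
$$
has probability at least $c>0$, independently of $m$. On this event let $x_j:=e^{X_j}$ for $0\le j<n$, and $x_j:=0$ otherwise. The only non-zero coordinates of $Sx$ are $e^{X_0}$ and $-e^{X_n}$, so $\|Sx\|\le2e^{-m}\|x\|$. Do the same at all the points of a randomly shifted copy of $2n\Z$. The resulting vectors are orthogonal, and so are their images. Since $S$ is injective, $F_S(2e^{-m})\ge c/(2m^2)$.
\end{proof}

\subsection{Case 2: independent matrix weights}

For an invertible matrix $g$ put $\langle g\rangle:=2\max(\|g\|,\|g^{-1}\|)$. A measure has an \textit{exponential moment} if $\langle g\rangle^c$ is integrable for some $c>0$.

We recall a result from the theory of random walks on reductive groups \cite{BQbook}. Let $G=KAN$ be an Iwasawa decomposition of the group of real points of a connected reductive algebraic group. Let $\mathfrak a$ be the Lie algebra of $A$, let $M$ be the centralizer of $A$ in $K$, and let $P:=MAN$. The \textit{Iwasawa cocycle} $\sigma\colon G\times G/P\to\mathfrak a$ is defined by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. Let $\nu$ be a probability measure on $G$ with an exponential moment, whose support generates a Zariski dense semigroup. Then there are $\kappa\in\mathfrak a$ and a continuous function $\psi\colon G/P\to\mathfrak a$ such that
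\begin{equation}\label{eq-center}
\int\big(\sigma(g,\eta)+\psi(g\eta)\big)\,d\nu(g)=\kappa+\psi(\eta)\quad\text{for all }\eta\in G/P.
\end{equation}
For the norm cocycle of a proximal, strongly irreducible semigroup this goes back to Le Page; see \cite[Theorem 4.9]{BQ}. The norm cocycles of the proximal irreducible representations of $G$ span the coordinates of $\sigma$, and a Zariski dense semigroup is proximal and strongly irreducible in each of them (see \cite{BQbook}). This gives \eqref{eq-center}.

\begin{proposition}\label{prop-cocycle}
Let $g_j\in GL_m(\C)$ be independent and identically distributed, with an exponential moment. Then $1-gt$ is regular or critical.
\end{proposition}
\begin{proof}
Regarding $\C^m$ as $\R^{2m}$ only doubles $F$, so we may assume that the $g_j$ are real. Take a composition series for the semigroup $H$ generated by the support of $g_0$. By Lemma \ref{lem-equiv}(2) we may assume that $H$ is irreducible. Its Zariski closure $G$ is then a reductive group.

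We next arrange that $G$ is connected. Let $G^0$ be its Zariski identity component. Enlarge the probability space by a stationary Markov chain $\gamma_j=g_j\gamma_{j-1}$ on the finite group $G/G^0$, and cut $\Z$ at the times when $\gamma_j$ is trivial. The pieces are independent, and their length $\tau$ has an exponential tail. Each piece is a bidiagonal cell whose relation is the graph of $g_\tau\cdots g_1$, and we may take $\Lambda=\langle g_1\rangle\cdots\langle g_\tau\rangle$. By the Cauchy-Schwarz inequality
$$
\E(\tau\Lambda^c)\le\sum_nn\,\mathbb P(\tau=n)^{1/2}\big(\E\langle g_0\rangle^{2c}\big)^{n/2},
$$
which is finite for small $c$. By Lemma \ref{lem-elim} we may replace $g$ by these products. They have an exponential moment, and they generate $H\cap G^0$, which is Zariski dense in $G^0$. So we assume that $G$ is connected, and we let $\nu$ be the law of $g_0$.

By Lemma \ref{lem-equiv}(1) we may change the scalar product. Choose one which is $K$-invariant and makes the weight spaces of $A$ orthogonal. Take an ergodic $\nu$-stationary measure on $G/P$, and let $\eta_j=g_j\eta_{j-1}$ be the corresponding stationary ergodic chain. Write $\eta_j=k_jP$, where $k_j\in K$ is a measurable function of $\eta_j$. Then
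$$
k_j^{-1}g_jk_{j-1}\in M\exp(\sigma(g_j,\eta_{j-1}))N.
$$
Hence conjugation by the unitary operator $\operatorname{Diag}(k_j)$ makes $1-gt$ block triangular. The diagonal block of a weight $\chi$ is $1-g^\chi o\,t$, where $g_j^\chi=\exp\chi(\sigma(g_j,\eta_{j-1}))$ and the $o_j$ are orthogonal matrices. By Lemma \ref{lem-equiv}(2) it is enough to treat one such block.

For each sample the $o_j$ can be removed by conjugating with a block diagonal orthogonal operator. This does not change the traces of the diagonal blocks of the spectral projections, so we are left with copies of the scalar operator $1-g^\chi t$. By \eqref{eq-center},
$$
D_j:=\log g_j^\chi-\chi(\kappa)+\chi(\psi(\eta_j))-\chi(\psi(\eta_{j-1}))
$$
is a martingale difference sequence. We have $|D_j|\le\log\langle g_j\rangle+C$, and $g_j$ is independent of the past. Conjugation by the bounded invertible operator $\operatorname{Diag}(e^{\chi(\psi(\eta_j))})$ replaces $g_j^\chi$ by $e^{\chi(\kappa)+D_j}$, and Lemma \ref{lem-scalar} applies.
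\end{proof}

\subsection{Case 3: an arbitrary matrix over $\overline\Q[\Ga]$}

\begin{proof}[Proof of Theorem \ref{thm-dichotomy}]
Multiplying $T$ on both sides by powers of $t$, we may assume that its entries are non-commutative polynomials in $a$ and $t$. We now use Higman's linearization trick: elementary operations transform $(X+YZ)\oplus1$ into $\left(\begin{smallmatrix}X&Y\\-Z&1\end{smallmatrix}\right)$. Repeating this, we see by Lemma \ref{lem-equiv}(1) that $T\approx S$, where $S=B_0+B_1a+B_2t$ and $B_0,B_1,B_2$ are matrices over a number field containing $\zeta$. So $S$ is a chain operator, without internal unknowns, whose $j$-th cell depends only on $\omega_j$.

For a word $w$ over $\ZZ_p$ let $R_w$ be the composition of the relations of its letters. Any linear relation $R$ has subspaces
$$
\ker R=\{x\colon(x,0)\in R\}\ \subset\ \operatorname{dom}R=\{x\colon(x,x')\in R\text{ for some }x'\}.
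$$
Its \textit{rank} is $\dim(\operatorname{dom}R/\ker R)$. The opposite relation has the same rank. The rank of a composition is at most the rank of each factor.

As is customary for matrix semigroups, choose a non-empty word $z$ for which the rank $\rho$ of $R_z$ is minimal. Fix a linear surjection $q\colon\operatorname{dom}R_z\to\C^\rho$ with kernel $\ker R_z$, defined over our number field. Then $R_z$ is the composition of
$$
R'=\{(x,q(x))\colon x\in\operatorname{dom}R_z\}\quad\text{and}\quad R''=\{(q(x),x')\colon(x,x')\in R_z\}.
$$

Cut $\Z$ into intervals of length $|z|$, with a random offset, and regard each as one cell. In the cells which spell $z$ we replace the equations by equations for $(x,\xi)\in R'$ and $(\xi,x')\in R''$, with a single internal unknown $\xi\in\C^\rho$. By Lemma \ref{lem-elim} this does not change the $\approx$-class.

Now regroup the equations by cutting at the unknowns $\xi$, so that all the other unknowns become internal. The new cells are independent and identically distributed. Each is determined by the word $w$ between two consecutive cells which spell $z$, and $|w|$ has an exponential tail. By Lemma \ref{lem-minors}, the non-zero singular values of the cell and of all its submatrices lie between $C^{-|w|-1}$ and $C^{|w|+1}$. So we again have a chain operator.

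The relation of the new cell is a subspace of $\C^\rho\times\C^\rho$, and $R_{zwz}$ factors through it. By the minimality of $\rho$ it has rank $\rho$, so it is the graph of some $g_w\in GL_\rho(\C)$. Given $\xi$, the vector $g_w\xi$ is a part of the least-norm solution $(y,\xi')$ of $M^0y+M^+\xi'=-M^-\xi$. The inverse $g_w^{-1}$ is obtained symmetrically. Hence $\langle g_w\rangle\le C^{|w|+1}$, and $g_w$ has an exponential moment.

Lemma \ref{lem-elim} now gives $T\approx1-gt$, and we apply Proposition \ref{prop-cocycle}. (If $\rho=0$ then $1-gt$ acts on the zero space and $T$ is regular.)
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorems \ref{thm-values} and \ref{thm-pairs}]
Let $g_j:=2^{p-1}$ if $\omega_j=0$, and $g_j:=\frac12$ otherwise. Then $S:=1-gt$ lies in $\Q[\Ga]$ and $\E\log g_0=0$. By Lemma \ref{lem-scalar}, an integer multiple of $S^*S$ realizes the pair $(0,0)$. The other pairs in Theorem \ref{thm-pairs} are realized by Proposition \ref{prop-realize}.

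Conversely, if $\al(T)=0$ then $\oal(T)=0$ by Theorem \ref{thm-dichotomy}. If $\al(T)>0$ then Proposition \ref{prop-computable} applies, since $\Ga$ has solvable word problem. This proves Theorem \ref{thm-pairs}, and hence the implication (3)$\Rightarrow$(1) of Theorem \ref{thm-values}. The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is trivial for $\al=0$ and follows from Proposition \ref{prop-computable} otherwise.
\end{proof}

\section{An exponential field of $l^2$-Betti numbers}\label{sec-betti}

Let $\TT$ be the unit circle with its normalized Haar measure. Give every edge of a program a \textit{weight} of the form $q\,i^kz_1^{m_1}\cdots z_n^{m_n}$, where $q$ is a positive rational number, the exponents are integers, and $z\in\TT^n$. The weight of a path is the product of the weights of its edges. The \textit{mass} of the program is the sum of the moduli of the weights of all the paths from the initial to the terminal vertex. We always require it to be finite. The \textit{value} of the program is the sum of the weights of the valid paths.

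We may assume that every vertex lies on a path from the initial to the terminal vertex, that no edge enters the former, and that no edge leaves the latter. The matrix of the moduli of the weights then has spectral radius less than $1$. So the mass is rational, and the paths of length $N$ contribute to it an amount exponentially small in $N$.

\subsection{From programs to kernels}

\begin{lemma}\label{lem-kernel}
If all the weights of a program are positive rational numbers then its value $x$ lies in $\cC(\Ga)$.
\end{lemma}
\begin{proof}
Choose a rational $\eta<1$ such that the mass stays finite when all the weights are divided by $\eta$. For these new weights let $h(u)\in\Q$ be the total weight of the paths from the vertex $u$ to the terminal vertex. Add an edge with guard $1$ from the initial to the terminal vertex, weighted so that the value $h_0$ of $h$ at the initial vertex becomes an integer divisible by $[\Q(\zeta):\Q]$. To an edge $u\to u'$ of original weight $q$ assign the probability $qh(u')/(\eta h(u))$.

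A \textit{move} is a choice of an outgoing edge at each non-terminal vertex. Choosing these independently gives a rational probability distribution on moves. Take $B_e$, $r$ and $v$ from Lemma \ref{lem-defect}, and consider the vector space spanned by the vectors $u\otimes y$, where $u$ is a vertex. A move acts on it linearly as follows. It fixes $u\otimes y$ if $u$ is terminal. Otherwise let $e\colon u\to u'$ be the chosen edge. The move sends $u\otimes y$ to $u'\otimes B_ey$ if $u'$ is not terminal, and to $(rB_ey)\,u'\otimes v$ if it is. Let $v_0:=(\text{initial vertex})\otimes v$. A sequence of moves sends $v_0$ to $0$ exactly when it completes a valid path.

For large $\ell$ we label the elements of $\ZZ_p^\ell$ as moves, \textit{stops} and \textit{idle} letters. We do it so that a uniform letter which is not idle is a move with probability $\eta$, and the moves have the distribution above. One of the stops is called the \textit{start}. For a sequence of independent uniform letters consider the following equations on a sequence of vectors $x_j$:
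\begin{itemize}
\item $x_j=Ax_{j-1}$ if the $j$-th letter is a move acting by $A$;
\item $x_j=x_{j-1}$ if it is idle;
\item $x_{j-1}=0$ and $x_j\in\C v_0$ if it is the start;
\item $x_{j-1}=x_j=0$ if it is another stop.
\end{itemize}
They define a matrix $S$ over the group ring of the subgroup $\ZZ_p^\ell\wr\ZZ\subset\Ga$, with coefficients in $\Q(\zeta)$. The operator $S^*S$ splits into blocks at the stops. A block has a one-dimensional kernel if it begins with the start and its moves complete a valid path, and no kernel otherwise. A path of weight $q$ is completed before the next stop with probability $q/h_0$. By \eqref{eq-blocks} we get $\dimvn\ker S=p^{-\ell}x/h_0$, and this does not change when $S$ is regarded as a matrix over $\Q(\zeta)[\Ga]$.

Restricting the scalars to $\Q$ gives a matrix which is conjugate to the direct sum of the Galois conjugates of $S$. Galois conjugation only permutes the letters, so the kernel dimension gets multiplied by $[\Q(\zeta):\Q]$. It remains to take $p^\ell h_0/[\Q(\zeta):\Q]$ copies and to clear the denominators.
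\end{proof}

\subsection{The values of counter programs}

Let $\cA_n$ be the set of the functions on $\TT^n$ which are values of counter programs. In particular $\cA_0\subset\C$, and we put $\F:=\cA_0\cap\R$. The use of residues in part (5) below is modelled on \cite{Fur}.

\begin{lemma}\label{lem-algebra}\mbox{}
\begin{enumerate}
\item $\cA_n$ is a ring which contains the Laurent polynomials over $\Q(i)$ and is closed under complex conjugation. Each of its elements is the sum of such a polynomial and of the value of a counter program of arbitrarily small mass.
\item If $H\in\cA_n$ then $z_n\partial H/\partial z_n\in\cA_n$ and $\int_\TT H\,dz_n\in\cA_{n-1}$.
\item If $H\in\cA_n$ has no zeros then $1/H\in\cA_n$.
\item If $H\in\cA_1$ extends holomorphically past the closed unit disc, and $Y\in\cA_n$ satisfies $|Y|<1$, then $H\circ Y\in\cA_n$.
\item Let $H(y,z)\in\cA_{1+n}$. Suppose that for each $z\in\TT^n$ the function $H(\cdot,z)$ extends holomorphically past the closed unit disc, and has in this disc a single zero $Y(z)$, which is simple and lies in the interior. Then $Y\in\cA_n$.
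\end{enumerate}
\end{lemma}
\begin{proof}
(1) Connect programs in parallel or in series, with disjoint registers; the masses add or multiply. For the second claim discard the paths of length at most $N$, by counting up to $N$ in the vertices.

(2) For the derivative take two copies of the graph. Allow each edge to be used for passing from the first copy to the second, with its weight multiplied by its exponent of $z_n$. For the integral, record the exponent of $z_n$ in a new register, check at the end that it is $0$, and set $z_n=1$.

(3) Let $\|H\|$ be the sum of the absolute values of the real and imaginary parts of the Fourier coefficients of $H$. This norm is submultiplicative and is at most the mass. A Laurent polynomial $B$ is the value of a program of mass $\|B\|$. By Wiener's lemma there is such a $B$ with $\|1-BH\|<\frac14$. Write $H=H_0+H_1$ as in (1), with the mass of $H_1$ less than $1/(4\|B\|)$. Then $\|1-BH_0\|<\frac12$, so $1-BH=(1-BH_0)-BH_1$ is the value of a program of mass less than $1$. Running this program in a loop, and resetting its registers each time, gives $\sum_k(1-BH)^k=1/(BH)$.

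(4) and (5) follow from (2), (3) and the formulas
$$
H\circ Y=\int_\TT\frac{yH(y)}{y-Y}\,dy,\qquad Y=\int_\TT\frac{y^2\,\partial_yH}{H}\,dy.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-betti}]
\textit{Roots.} By Lemma \ref{lem-algebra}, $\cA_0$ is a field and $\cA_0=\F(i)$. Let $Q$ be an irreducible polynomial over $\cA_0$. Any root of $Q$ is simple, and it can be isolated in a disc with centre $y_0\in\Q(i)$ and rational radius $\eps$. Applying (5) to $Q(y_0+\eps y)$ shows that the root is in $\cA_0$. So $\F(i)$ is algebraically closed and $\F$ is real closed.

\textit{Logarithms and exponentials.} As in the Brent-Salamin algorithm, we reach the logarithm through $\Theta(q)=\sum_{m\in\Z}q^{m^2}$. For rational $q_0\in(0,1)$ consider two consecutive loops of weight $q_0z$. The first increases the registers $m$ and $n$, the second increases only $n$, and the final guard is $n-m^2$. The value is $\sum_{m\ge0}(q_0z)^{m^2}$, so $\Theta(q_0z)\in\cA_1$. By (4), $\Theta\circ Y\in\cA_n$ whenever $Y\in\cA_n$ and $|Y|<1$.

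Jacobi's formulas $q=e^{-\pi K'/K}$, $K=\frac\pi2\Theta(q)^2$ and $k'=\Theta(-q)^2/\Theta(q)^2$ (see \cite[Chapter 2]{BB}), together with the series $K'=\frac\pi2\sum_m\binom{2m}m^2(k'/4)^{2m}$, give
$$
-\frac{\log q}\pi=\frac1{\Theta(q)^2}\int_{\TT^2}\frac{dy_1\,dy_2}{1-\big(\Theta(-q)/\Theta(q)\big)^4(\operatorname{Re}y_1)^2(\operatorname{Re}y_2)^2}.
$$
This holds for $0<q<1$, and by analytic continuation for complex $q$ near $\frac12$. Put $q=(1+\delta z)/2$ for a small rational $\delta>0$, and subtract the mean value. We obtain $\frac1\pi\log(1+\delta z)\in\cA_1$. Its first Fourier coefficient is $\delta/\pi$, so $\pi\in\cA_0$ and
\begin{equation}\label{eq-log}
\log(1+\delta z)\in\cA_1.
\end{equation}

For small $x\in\cA_0$, part (4) gives $\log(1+x)\in\cA_0$, and part (5) applied to $\log(1+\delta y)-x$ gives $e^x\in\cA_0$. For a general $x\in\cA_0$ we use $e^x=(e^{x/N})^N$. If $e^x\in\cA_0$, then its root $e^{x/N}$ is in $\cA_0$ and is close to $1$ for large $N$, so $x\in\cA_0$.

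\textit{Periods.} By \cite[Proposition 11]{Ayo}, every period is a $\Q(i)$-linear combination of integrals $\int_{[0,1]^n}f$, where $f$ is holomorphic near the closed unit polydisc and algebraic over $\Q(z_1,\ldots,z_n)$. Let $Q(z,f(z))=0$ with $Q$ irreducible, so that $\partial_yQ(z,f(z))$ is not identically zero. Around any point of the cube there is a small torus on which this function has no zeros: choose the radii so that one Taylor monomial dominates. After a small perturbation the torus has rational centre $z^0$ and rational radii $\eps_1,\ldots,\eps_n$. Put $\tilde f(z):=f(z^0+\eps z)$, with the product taken coordinatewise.

On $\TT^n$ the other roots of $Q(z^0+\eps z,\cdot)$ stay at distance more than $2\eps'$ from $\tilde f(z)$, for some rational $\eps'>0$. Let $f_0$ be a polynomial over $\Q(i)$ within $\eps'/2$ of $\tilde f$. Part (5) applied to $Q(z^0+\eps z,f_0(z)+\eps'y)$ gives $\tilde f\in\cA_n$. For rational numbers $a_k<b_k$ in $(-\delta,\delta)$ we have
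$$
\int_{\prod_k[a_k,b_k]}\tilde f=\int_{\TT^n}\tilde f(z)\prod_kz_k\log\frac{1-a_k/z_k}{1-b_k/z_k}\,dz,
$$
as one checks on monomials. This number is in $\cA_0$ by \eqref{eq-log}, (4) and (2). By compactness the cube is a union of finitely many boxes of this kind with disjoint interiors.

\textit{Positivity.} Let $x\in\F$ be positive. Use (1), and keep track of the power of $i$ in the vertices. This gives $x=q+x_+-x_-$, where $q\in\Q$, and $x_\pm$ are values of counter programs with positive rational weights and masses $m_\pm<x/3$. Then
$$
x=(q-m_-)+x_++(m_--x_-),
$$
and $q-m_-\ge x-m_+-m_->0$. The set $\cC(\Ga)$ is closed under sums, and by Lemma \ref{lem-kernel} it contains the first two terms. The third term is the total weight of the invalid paths $w$ from the initial to the terminal vertex in the program for $x_-$.

By Lemma \ref{lem-defect} such a path satisfies $1\le\delta(w)\le(2|w|)^C$. Build a new program which follows $w$ without guards and keeps $B_wv$ in its registers. It also chooses the binary digits of an integer $y\ge0$, by edges of weight $1$ with the updates $y\mapsto2y$ and $y\mapsto2y+1$. It chooses $N_0$ digits at the beginning and one more after every $N$-th edge of $w$. Its final guard is $\delta(w)-y-1$.

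Choose $N$ so large that the mass is finite. Then choose $N_0$ so that $2^{N_0+\lfloor n/N\rfloor}>(2n)^C$ for all $n\ge1$. Each invalid path now admits exactly one valid choice of digits, and a valid path admits none. So the value of the new program is $m_--x_-$, and Lemma \ref{lem-kernel} applies.
\end{proof}

\appendix
\section{Two lemmas from linear algebra}

\begin{proof}[Proof of Lemma \ref{lem-elim}]
Let $S$ be a chain operator, and let $P_j$ be the orthogonal projection of $\C^d\times\C^d$ onto the orthogonal complement of the relation $R_j$. It is enough to show that $S\approx\overline S$, where $(\overline Sx)_j:=P_j(x_{j-1},x_j)$.

The substitution $y_j\mapsto y_j-(M_j^0)^+(M_j^-x_{j-1}+M_j^+x_j)$ is tame, and so is its inverse. It turns the $j$-th coordinate of $S(x,y)$ into the orthogonal sum of $M_j^0y_j$ and $L_j(x_{j-1},x_j)$. Here $L_j$ is the composition of $(M_j^-,M_j^+)$ with the projection onto the orthogonal complement of the image of $M_j^0$. The direct summand $\operatorname{Diag}(M_j^0)$ is regular, so it can be dropped.

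We have $\|L_j(x,x')\|=\min_y\|M_j(x,y,x')\|$. The minimum over $y$ of the distance from $(x,y,x')$ to $\ker M_j$ is $\|P_j(x,x')\|$. Hence
$$
\Lambda_j^{-1}\|P_j(x,x')\|\le\|L_j(x,x')\|\le\Lambda_j\|P_j(x,x')\|.
$$
So $L_j=L_jP_j$ and $L_j^+L_j=P_j$, and the operators $U=\operatorname{Diag}(L_j)$ and $U'=\operatorname{Diag}(L_j^+)$ are tame. Lemma \ref{lem-equiv}(1) gives $U\overline S\approx\overline S$.
\end{proof}

\begin{lemma}\label{lem-minors}
Fix a finite set of algebraic numbers. Let $M$ be a matrix with at most $n$ rows and columns, with entries in this set, and with a bounded number of non-zero entries in each row and column. Then the non-zero singular values of $M$ lie between $C^{-n}$ and $C$.
\end{lemma}
\begin{proof}
After multiplying by a fixed integer, the entries are algebraic integers in a fixed number field. The matrix and all its Galois conjugates have bounded norm. So all the conjugates of a minor are at most $C^n$ in absolute value. The product of the conjugates of a non-zero minor is a non-zero integer, so the minor itself is at least $C^{-n}$ in absolute value. By the Cauchy-Binet formula, the product of the non-zero singular values is at least the absolute value of any minor of size $\operatorname{rank}M$. Each singular value is at most $C$, and the claim follows.
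\end{proof}

\end{document}
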